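\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\dist{\mathrm{dist}}
\def\Lip{\mathrm{Lip}}
\def\dv{\mathrm{div}\,}
\def\ep{\varepsilon}
\def\lb{\underline b}
\def\ub{\overline b}

\title{\bf The limiting shape in $p$-Dirichlet optimal design, without compatibility conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit, as $p\to\infty$, of the optimal shapes for the $p$-Dirichlet integral under a volume constraint, for every bounded open set, positive Lipschitz datum and volume. It is the positivity set of a solution of Jensen's equation. Shapes and free boundary constants converge at the rate $p^{-1/2}$, and at the optimal rate $p^{-1}$ under the compatibility condition of Rossi and Teixeira. The minimizers and their free boundaries converge for all but countably many volumes. An example shows that the minimizers can fail to converge at an exceptional volume.

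\medskip\noindent\textbf{Keywords:} Optimal design, Bernoulli problem, infinity Laplacian, rates of convergence.

\medskip\noindent\textbf{MSC:} 35R35, 35J92, 35J94, 49Q10.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded open set, let $f$ be a positive Lipschitz function on $\partial\Omega$, and let $0<\alpha<|\Omega|$. Writing $E_p(w)=\int_\Omega|\nabla w|^p$, we consider the design problem
\begin{equation}\label{P}\tag{$\mathfrak P_p$}
\min\big\{E_p(w)\ \big|\ w\in f+W^{1,p}_0(\Omega),\ |\{w>0\}|\le\alpha\big\}.
\end{equation}
For $p=2$ it goes back to Aguilera, Alt and Caffarelli \cite{AAC}, who built on \cite{AC}. Other exponents were treated in \cite{FMW,OT}. A minimizer $u_p$ has a Lagrange multiplier $\lambda_p$, defined in \eqref{mult} below, and $|\nabla u_p|=\lambda_p$ on the smooth part of the free boundary.

The study of \eqref{P} for large $p$ was begun by Rossi and Teixeira \cite{RT}. They showed that subsequences of $u_p$ converge to functions which minimize the Lipschitz constant under the volume constraint and are $\infty$-harmonic where positive. They identified the limiting shape, a union of balls centered on $\partial\Omega$, under the condition
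\begin{equation}\label{H}\tag{H}
\Big|\Omega\cap\bigcup_{y\in\partial\Omega}B_{f(y)/\Lip(f)}(y)\Big|\ge\alpha ,
\end{equation}
which is taken to hold when $f$ is constant. If \eqref{H} fails, their limit problem has infinitely many solutions, and they do not determine which ones are limits of $u_p$.

A compatibility condition reappears in the two-phase theory of Rossi and Wang \cite{RW}. See \cite{TU} for a related design problem and \cite{KS,MPS} for exterior Bernoulli problems. The closest later work is that of Crasta and Fragal\`a \cite{CF1} on the interior Bernoulli problem with constant datum. They prove convergence of the variational solutions when the limit problem has a unique solution with a zero set of nonempty interior, as in convex domains. They ask what happens for nonconstant data and in the absence of uniqueness. We know of no earlier result that identifies the limiting shape without \eqref{H}, or that gives a rate for it.

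Our answer involves the auxiliary equation of Jensen \cite{J}. For $\lambda>0$, let $v_\lambda$ be the viscosity solution of
\begin{equation}\label{Jen}
\min\{\Delta_\infty v,\ |\nabla v|-\lambda\}=0\ \text{ in }\Omega,\qquad v=f\ \text{ on }\partial\Omega .
\end{equation}
Let $h_p$ be the $p$-harmonic function with boundary values $f$, and set
\[
(\ep_p,\delta_p)=\big(p^{-1},\,p^{-1}\log p\big)\ \text{ if \eqref{H} holds},\qquad
\ep_p=\delta_p=p^{-1/2}\ \text{ otherwise.}
\]

\begin{theorem}\label{T1}
There is exactly one $\lambda^\star>0$ with $|\{v_{\lambda^\star}>0\}|=\alpha$. Put $v=v_{\lambda^\star}$ and $\Omega^\star=\{v>0\}$. There are $C$ and $p_0$, depending only on $\Omega,f,\alpha$, such that for $p\ge p_0$ every minimizer $u_p$ of \eqref{P} satisfies:
\begin{itemize}
\item[(a)] $u_p\ge v-C\delta_p$ in $\Omega$, and $u_p=0$ on $\{v\le-C\delta_p\}$;
\item[(b)] $\big|\{u_p>0\}\,\triangle\,\Omega^\star\big|\le C\ep_p$;
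\item[(c)] $|\lambda_p-\lambda^\star|\le C\ep_p$;
\item[(d)] $\big|\big(E_p(u_p)-E_p(h_p)\big)^{1/p}-\lambda^\star\big|\le C\delta_p$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{H} is equivalent to $\lambda^\star\ge\Lip(f)$, and then $\Omega^\star$ is the union of balls found in \cite{RT}. When \eqref{H} fails, the least Lipschitz constant equals $\Lip(f)$ and does not register $\alpha$. Part (d) shows that the constraint survives in the excess of energy over $E_p(h_p)$. The minimal solution of \cite[Theorem 3]{RT} is then never a limit, since its positivity set has measure less than $\alpha$.
\end{remark}

We turn to the minimizers themselves. For a compact $K\subset\Omega$, let $w_K$ be the function that is $\infty$-harmonic in $\Omega\setminus K$, equals $f$ on $\partial\Omega$ and vanishes on $K$. Call $\lambda$ \emph{regular} if $\{v_\lambda\le0\}=\overline{\{v_\lambda<0\}}$.

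\begin{theorem}\label{T2}
Let $u_p$ be minimizers of \eqref{P}.
\begin{itemize}
\item[(a)] Every sequence $p\to\infty$ has a subsequence along which $u_p\to w_K$, uniformly and weakly in $W^{1,q}(\Omega)$ for all $q<\infty$, where $\overline{\{v<0\}}\subset K=\{w_K=0\}\subset\{v\le0\}$. At each $z\in\partial K$,
\[
\max_{\overline B_r(z)}w_K=\lambda^\star r\qquad\text{for }0<r<\min f/\lambda^\star .
\]
\item[(b)] If $\lambda^\star$ is regular, the whole family $u_p$ converges to $w_{\{v\le0\}}$, and $\Omega\cap\partial\{u_p>0\}\to\Omega\cap\partial\Omega^\star$ in the Hausdorff distance.
\item[(c)] All but countably many $\lambda$ are regular. Hence (b) applies to all but countably many $\alpha$.
\end{itemize}
\end{theorem}

The same proof covers the functional studied in \cite{CF1}. It answers the convergence question raised there outside a countable set of parameters, and it allows nonconstant data.

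\begin{theorem}\label{T3}
Fix $\lambda>0$ and let $u_p$ minimize $E_p(w)+(p-1)\lambda^p|\{w>0\}|$ in $f+W_0^{1,p}(\Omega)$. Then Theorem \ref{T1}(a) and Theorem \ref{T2}(a),(b) hold with $\lambda$ in place of $\lambda^\star$, and with \eqref{H} read as $\lambda\ge\Lip(f)$. (If $v_\lambda>0$ in $\Omega$, the free boundaries are empty for large $p$.)
\end{theorem}

The last two results show that the rate $1/p$ and the exceptional set are both needed.

\begin{theorem}\label{T4}
Under \eqref{H}, the bound $C/p$ cannot be replaced by $o(1/p)$ in Theorem \ref{T1}(b) or in Theorem \ref{T1}(c).
\end{theorem}

\begin{theorem}\label{T5}
There are a smooth bounded connected $\Omega\subset\mathbb R^2$, a positive Lipschitz $f$ and a volume $\alpha$ satisfying \eqref{H}, such that no choice of minimizers $u_p$ converges uniformly as $p\to\infty$.
\end{theorem}

\begin{remark}
Theorem 2 of \cite{RT}, in the arXiv version, asserts that under \eqref{H} the whole family always converges, with limit $v^+$. By Theorem \ref{T5}, the convergence statement needs a restriction on $\alpha$. Also, $v^+$ need not be $\infty$-harmonic in $\Omega^\star$, as is already seen for constant data in \cite{CF2}. We use neither that theorem nor the uniform estimates of \cite{RT}.
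\end{remark}

\begin{remark}
Equation \eqref{Jen} is known as the limit of $\Delta_pv=\lambda^{p-1}$ \cite{J,JPR}, and a variant governs limits of dead core problems \cite{BDR}. The exponent $1/2$ matches Bungert's rate \cite{B} for $p$-harmonic functions whose limit has nonvanishing gradient. We do not know whether $p^{-1/2}$, or the logarithm in $\delta_p$, is optimal.
\end{remark}

Section 2 contains the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are deduced in Section 3, and the examples occupy Sections 4 and 5.

\section{Proof of Theorem \ref{T1}}

The plan is to turn $v$ into barriers for the $p$-Laplacian, and to use them to estimate the energy gained or lost when volume is added or removed.

Throughout, $p$ is large, and constants do not depend on $p$ or on the choice of minimizer. Put $m=\min f$, $M=\max f$ and $d=\dist(\cdot,\partial\Omega)$. Extend $f$ to $\mathbb R^n$ with the same bounds and Lipschitz constant. For $p>n$, the class $\mathcal A_p=f+W^{1,p}_0(\Omega)$ consists of the functions in $W^{1,p}(\Omega)\cap C(\overline\Omega)$ equal to $f$ on $\partial\Omega$. Minimizers exist by the direct method, because $|\{w>0\}|$ is lower semicontinuous under uniform convergence. They take values in $[0,M]$, by truncation, and are $p$-harmonic where positive.

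A subsolution of \eqref{Jen} satisfies $\Delta_\infty v\ge0$ and $|\nabla v|\ge\lambda$ in the viscosity sense. A supersolution satisfies $\Delta_\infty v\le0$ or $|\nabla v|\le\lambda$. We use the following facts from \cite{J}; see also \cite{JPR}. In a bounded open set, \eqref{Jen} has a continuous solution. A continuous subsolution lying below a continuous supersolution on the boundary does so inside. The same holds for $\Delta_\infty v=0$.

\begin{lemma}\label{LJ}
\begin{itemize}
\item[(i)] $v_\lambda$ is Lipschitz on $\overline\Omega$ with constant $L=\max\{\lambda,\Lip(f)\}$. If $\lambda\ge\Lip(f)$, then $v_\lambda(x)=\max_{y\in\partial\Omega}(f(y)-\lambda|x-y|)$.
\item[(ii)] If $\mu<\lambda$, then $m(\frac1\mu-\frac1\lambda)\le\frac{v_\mu}\mu-\frac{v_\lambda}\lambda\le M(\frac1\mu-\frac1\lambda)$.
\item[(iii)] In $U=\{v_\lambda<m\}$ we have $v_\lambda=m-\lambda\,\dist(\cdot,\partial U)$.
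\item[(iv)] $|\{|v_\lambda|\le t\}|\le C_\lambda t$ for all $t>0$.
\item[(v)] There is exactly one $\lambda^\star$ with $|\{v_{\lambda^\star}>0\}|=\alpha$, and \eqref{H} holds if and only if $\lambda^\star\ge\Lip(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Comparison with the solutions $f(y)\pm L|x-y|$ gives $|v_\lambda(x)-f(y)|\le L|x-y|$ for $y\in\partial\Omega$. Comparing $v_\lambda$ with its translates then gives the Lipschitz bound. If $\lambda\ge\Lip(f)$, the stated maximum equals $f$ on $\partial\Omega$. It is a subsolution, being a maximum of solutions, and a supersolution, being $\lambda$-Lipschitz.

(ii) The function $v_\lambda/\lambda$ solves \eqref{Jen} with parameter $1$ and datum $f/\lambda$. Apply comparison.

(iii) Apply (i) in $U$, with the constant datum $m$.

(iv) We may assume $\lambda=1$ and $t<m/2$. The function $s=\dist(\cdot,\partial U)$ satisfies $|\nabla s|=1$ a.e.\ and $\Delta s\le(n-1)/s$ in distributions in $U$. Test with $\eta(s)$, where $\eta$ is piecewise linear, equal to $1$ on $[m/2,m-t]$ and to $0$ outside $[m/4,m+t]$. This gives $\frac1{2t}|\{|s-m|<t\}|\le4n|\Omega|/m$.

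(v) By (ii) and (iv), $a(\lambda)=|\{v_\lambda>0\}|$ is continuous and nonincreasing. Since $m-\lambda d\le v_\lambda\le M-\lambda d$, it equals $|\Omega|$ for small $\lambda$ and tends to $0$ as $\lambda\to\infty$. If $a(\lambda)<|\Omega|$, then $v_\lambda$ changes sign in some component of $\Omega$, so each open set $\{-t<v_\lambda<0\}$ is nonempty. By (ii), $a(\mu)>a(\lambda)$ for $\mu<\lambda$. Finally, by (i), condition \eqref{H} for nonconstant $f$ reads $a(\Lip(f))\ge\alpha$.
\end{proof}

Dividing $f$ by $\lambda^\star$, we assume from now on that $\lambda^\star=1$. Thus $v=v_1$, $L=\max\{1,\Lip(f)\}$, and \eqref{H} means $\Lip(f)\le1$. Write $\ep=\ep_p$, $\delta=\delta_p$ and $G=\{x\in\Omega:d(x)>2L\ep\}$.

The next lemma combines sup- and inf-convolutions \cite{CIL} with the quadratic change of variable familiar from uniqueness proofs and from \cite{B}. Under \eqref{H} we use radial functions with poles on $\partial\Omega$, as is done for the torsion problem in \cite{BBM}.

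\begin{lemma}\label{LB}
There are $\lb,\ub\in C(\overline\Omega)$, locally Lipschitz in $G$, with $|\lb-v|+|\ub-v|\le C\ep$ in $\overline\Omega$, such that in $G$
\[
|\nabla\lb|\ge1\ \text{ a.e.},\qquad \Delta_p\lb\ge1\ \text{ and }\ \Delta_p\ub\le2p^2\ \text{ weakly.}
\]
\end{lemma}

\begin{proof}
We will take $\lb$ locally semiconvex and $\ub$ locally semiconcave. It then suffices to check the inequalities a.e., using Alexandrov's second derivatives (compare \cite{JJ}). Indeed, the $p$-Laplacians of the mollified functions converge a.e.\ and are locally bounded on one side, so Fatou's lemma gives the weak inequalities. With $e=\nabla b/|\nabla b|$, write
\[
\Delta_pb=|\nabla b|^{p-2}Nb,\qquad Nb=\Delta b+(p-2)D^2b\,e\cdot e .
\]
Define
\[
v^\ep(x)=\max_{y\in\overline\Omega}\Big(v(y)-\frac{|x-y|^2}{2\ep}\Big),\qquad
v_\ep(x)=\min_{y\in\overline\Omega}\Big(v(y)+\frac{|x-y|^2}{2\ep}\Big).
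\]
Both are within $L^2\ep/2$ of $v$, and the extremal points satisfy $|x-y|\le2L\ep$. So $v^\ep$ is a subsolution and $v_\ep$ a supersolution of Jensen's equation in $G$. Moreover $D^2v^\ep\ge-I/\ep$, $D^2v_\ep\le I/\ep$, and $|\nabla v_\ep|\le L$ in $G$.

Suppose first that $\ep=p^{-1/2}$. Let $A$ be a constant bounding $|v^\ep|$ and $|v_\ep|$, put $\kappa=(4n+2)\ep$, and set
\[
\lb=v^\ep+\tfrac\kappa2(v^\ep+A)^2,\qquad \ub=v_\ep-\tfrac\kappa2(v_\ep+A)^2 .
\]
The two changes of variable have derivatives in $[1,2]$ and $[\frac12,1]$ respectively, and $(p-1)\kappa\ge(2n+1)/\ep$. Almost everywhere in $G$ we have $|\nabla v^\ep|\ge1$ and $\Delta_\infty v^\ep\ge0$. Hence $|\nabla\lb|\ge1$ and $N\lb\ge-2n/\ep+(p-1)\kappa\ge1$. Where $|\nabla v_\ep|>1$ we have $\Delta_\infty v_\ep\le0$, so $N\ub\le n/\ep-(p-1)\kappa\le0$. Elsewhere $|\nabla\ub|\le1$ and $D^2\ub\le I/\ep$, so $\Delta_p\ub\le(n+p-2)/\ep\le2p^2$.

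Suppose now that $\Lip(f)\le1$ and $\ep=1/p$. The last estimate applies to $\ub=v_\ep$ in all of $G$. Let $R=\max\{1,\mathrm{diam}\,\Omega\}$ and
\[
\rho(r)=\int_0^r(R^{n+1}s^{-n})^{1/(p-1)}ds,\qquad \lb(x)=\max_{y\in\partial\Omega}\big(f(y)-\rho(|x-y|)\big).
\]
For $0<r\le R$ we have $\rho'\ge1$ and $0\le\rho(r)-r\le\rho(R)-R\le C/p$. Also $\Delta_p(-\rho(|x|))=(R/|x|)^{n+1}\ge1$ for $0<|x|\le R$. Thus $|\lb-v|\le C/p$ by Lemma \ref{LJ}(i). At each point of $G$, $\lb$ is touched from below by one of these radial functions, which gives the remaining claims.
\end{proof}

\begin{lemma}\label{LE}
Let $O$ be open, let $w\in W^{1,p}(O)$ be continuous and nonnegative, let $b$ be locally Lipschitz in $O$, and let $\gamma\ge0$.
\begin{itemize}
\item[(i)] If $\Delta_pb\ge\gamma$ and $\phi=(b-w)^+$ has compact support in $O$, then
\[
\int_O|\nabla w|^p-|\nabla(w+\phi)|^p\ge p\gamma\int_O\phi+(p-1)\int_{\{w=0<b\}}|\nabla b|^p .
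\]
\item[(ii)] If $\Delta_pb\le\gamma$ and $\phi=(w-b)^+$ has compact support in $O$, then
\[
\int_O|\nabla(w-\phi)|^p\le\int_O|\nabla w|^p+p\gamma\int_O\phi .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The quantity $|\nabla w|^p-|\nabla b|^p-p|\nabla b|^{p-2}\nabla b\cdot\nabla(w-b)$ is nonnegative by convexity, and equals $(p-1)|\nabla b|^p$ a.e.\ on $\{w=0\}$. Integrate it over $\{\phi>0\}$ and test the inequality for $\Delta_pb$ with $\phi$.
\end{proof}

Testing with $f\cdot(1-d/r)^+$ for a small fixed $r$, we find $\Lambda\ge2$ such that $h_p$ and the minimizers in Theorem \ref{T1} (or Theorem \ref{T3}) have energy at most $(\Lambda/2)^p$. Let
\[
\mathcal K=\{w\in\mathcal A_p:\ 0\le w\le M,\ E_p(w)\le\Lambda^p\}.
\]
The constant in Morrey's inequality is bounded for $p\ge2n$, and so is $p^{2n/p}$. Applying that inequality to $w-f$, extended by zero, we get
\begin{equation}\label{mor}
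|w(x)-w(y)|\le C|x-y|^{1-n/p}\le C'(|x-y|+p^{-2}),\qquad w\in\mathcal K .
\end{equation}
In particular $|w-v|\le C\ep$ and $m/2\le w\le M$ on $\overline\Omega\setminus G$. After shifting the barriers by $C\ep$, we may assume that $\lb<w<\ub$ there for every $w\in\mathcal K$. For $\theta\in[\frac12,2]$, the same strict inequalities hold for
\[
\lb_\theta=\theta\lb+\min\{(1-\theta)\tfrac m2,(1-\theta)M\},\qquad
\ub_\theta=\theta\ub+\max\{(1-\theta)\tfrac m2,(1-\theta)M\}.
\]
Apply Lemma \ref{LE} in $G$, noting that $\min\{w,\ub_\theta^+\}=(\min\{w,\ub_\theta\})^+$. For $w\in\mathcal K$, $t\ge0$ and $b=\lb_\theta-t$ we obtain
\begin{align}
E_p(w)-E_p(\max\{w,b\})&\ge\theta^p\int_\Omega(b-w)^++(p-1)\theta^p\,|\{w=0<b\}|,\label{fill}\\
E_p(\min\{w,\ub_\theta^+\})&\le E_p(w)+Cp^3\theta^p.\label{cut}
\end{align}
Both modified functions belong to $\mathcal A_p$, so their energies are at least $E_p(h_p)$.

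The following lemma locates the free boundary. Its last step is a form of the nondegeneracy argument of \cite{AC}.

\begin{lemma}\label{LL}
Let $A>0$ and suppose that $u\in\mathcal K$ satisfies
\begin{align}
E_p(u)&\le E_p(h_p)+(1+A\delta)^p,\label{E}\\
E_p(w)&\ge E_p(u)+(1-A\delta)^p\big(|\{u>0\}|-|\{w>0\}|\big)\label{D}
\end{align}
for all $w\in\mathcal A_p$ with $0\le w\le u$. Then, for large $p$, we have $u\ge v-C\delta$, and $u=0$ on $\{v\le-C\delta\}$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Take $\theta=1+B\delta$. Since $\delta\ge p^{-1}\log p$, for a large fixed $B$ the inequalities \eqref{fill} and \eqref{E} give
\[
\int_\Omega(v-C_1\delta-u)^+\le\int_\Omega(\lb_\theta-u)^+\le\Big(\frac{1+A\delta}{1+B\delta}\Big)^p\le p^{-n-2},
\]
where $C_1$ depends on $B$. Suppose that $v(x)-u(x)>C_2\delta$ with $C_2$ large. Then $x\in G$, and by \eqref{mor} the first integrand is at least $\ep$ on $B_\ep(x)\subset\Omega$. This is impossible, because $\ep\ge1/p$.

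\emph{Smallness where $v<0$.} Take $\theta=1-B\delta$. The function $w=\min\{u,\ub_\theta^+\}$ vanishes on a set $S=\{v\le-C_3\delta\}$, where $C_3$ depends on $B$. For a large fixed $B$, \eqref{cut} and \eqref{D} give
\[
|S\cap\{u>0\}|\le Cp^3\Big(\frac{1-B\delta}{1-A\delta}\Big)^p\le p^{-2n-1}.
\]
So each ball of radius $p^{-2}$ in $S$ contains a zero of $u$. Put $r=1/p$ and let $v(z)\le-C_3\delta-2Lr$. Then $B_{2r}(z)\subset S$, and \eqref{mor} yields
\[
k:=\frac4r\sup_{B_r(z)}u\le\frac Cp .
\]

\emph{Vanishing.} Take $z$ as the origin. Let $b=0$ in $B_{r/2}$ and
\[
b(x)=k\int_{r/2}^{|x|}\Big(\frac r{2s}\Big)^{\frac{n-1}{p-1}}ds\qquad\text{in }B_r\setminus B_{r/2}.
\]
Then $b\ge kr/4\ge u$ on $\partial B_r$. Let $w=\min\{u,b\}$ in $B_r$ and $w=u$ elsewhere, and put $P=B_{r/2}\cap\{u>0\}$. Define $\sigma=|\nabla b|^{p-2}\nabla b$ in the annulus and $\sigma=2k^{p-1}x/r$ in $B_{r/2}$. This field is Lipschitz, and $\dv\sigma=2nk^{p-1}r^{-1}\chi_{B_{r/2}}$. Using convexity in the annulus and Young's inequality in $P$, we get
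\[
E_p(u)-E_p(w)\ge p\int_{B_r}\sigma\cdot\nabla(u-w)-(p-1)k^p|P|\ge-npk^p|P| .
\]
By \eqref{D}, $2^{-p}|P|\le np(C/p)^p|P|$. Hence the open set $P$ is empty, and $u(z)=0$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{T1}.}

\emph{Step 1: an upper bound for the excess energy.} Take $\theta=1+B\ep$. On $\{v\le0\}$ we have $\ub_\theta\le C\ep-B\ep m/2\le0$ if $B$ is large. So $\min\{h_p,\ub_\theta^+\}$ is admissible in \eqref{P}. By \eqref{cut}, $E_p(u_p)-E_p(h_p)\le Cp^3\theta^p$, which implies \eqref{E} for $u_p$. Under \eqref{H}, testing with $v^+$ also gives
\begin{equation}\label{EH}
E_p(u_p)\le\alpha .
\end{equation}

\emph{Step 2: the value of unused volume.} Take $\theta=1-B\ep$, with $B$ so large that $\lb_\theta>0$ on $\Omega^\star$. We claim that
\begin{equation}\label{val}
E_p(w)\ge E_p(u_p)+(p-1)\theta^p\big(\alpha-|\{w>0\}|\big)
\end{equation}
for every admissible $w$ with $0\le w\le M$. This is clear if $E_p(w)>\Lambda^p$, so let $w\in\mathcal K$. The zeros of $w$ lie in $G$, where the level sets of $\lb$ are null. Hence $|\{w=0\}\cap\{\lb_\theta>t\}|$ is continuous in $t$. It is at least $\alpha-|\{w>0\}|$ at $t=0$, and it vanishes for large $t$. Choose $t\ge0$ at which it equals $\alpha-|\{w>0\}|$. Then $\max\{w,\lb_\theta-t\}$ is admissible, and \eqref{fill} gives \eqref{val}.

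Taking $w=u_p$ shows that $|\{u_p>0\}|=\alpha$. So \eqref{val} implies \eqref{D}, and Lemma \ref{LL} proves (a).

\emph{Step 3: proof of (b).} If \eqref{H} fails, (b) follows from (a) and Lemma \ref{LJ}(iv). Under \eqref{H}, use \eqref{fill} with $\theta=1$, $t=0$, together with \eqref{EH}:
\[
(p-1)\,\big|\{u_p=0\}\cap\{v>C/p\}\big|\le\alpha .
\]
By Lemma \ref{LJ}(iv), $|\Omega^\star\setminus\{u_p>0\}|\le C/p$. The two sets have the same measure, so (b) follows.

\emph{Step 4: proof of (d).} The upper bound is \eqref{E}. The compact set $\{u_p=0\}$ has the same measure as the nonempty bounded open set $\{v<0\}$, so it cannot be contained in it. Choose $z$ with $u_p(z)=0\le v(z)$. For $\theta=1-B\ep$ with $B$ large, \eqref{mor} gives $\lb_\theta-u_p\ge\ep$ on $B_\ep(z)\subset\Omega$. By \eqref{fill},
\[
E_p(u_p)-E_p(h_p)\ge\theta^p\ep\,|B_\ep|\ge(1-C\delta)^p .
\]

\emph{Step 5: proof of (c).} For $\xi\in C_c^\infty(\Omega;\mathbb R^n)$ let $u^t=u_p\circ(\mathrm{id}+t\xi)^{-1}$. At $t=0$, the derivatives of $|\{u^t>0\}|$ and $E_p(u^t)$ are
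\[
V(\xi)=\int_{\{u_p>0\}}\dv\xi,\qquad
T(\xi)=\int_\Omega|\nabla u_p|^p\dv\xi-p|\nabla u_p|^{p-2}\nabla u_p\cdot D\xi\,\nabla u_p .
\]
Fix a small ball $B$ centered at a point of $\partial\{v<0\}$. By (a) and \eqref{mor}, $u_p<m$ in $B$ for large $p$. By Lemma \ref{LJ}(iii), $v$ takes both signs in $B$. So there is $\xi_0\in C_c^\infty(B;\mathbb R^n)$ with $\int_{\Omega^\star}\dv\xi_0=-1$, and (b) gives $V(\xi_0)\le-1/2$ for large $p$.

By minimality, $V(\xi)<0$ implies $T(\xi)\ge0$. Hence there is a unique $\lambda_p\ge0$ such that
\begin{equation}\label{mult}
T=-(p-1)\lambda_p^p\,V .
\end{equation}
This is the weak form of the condition $|\nabla u_p|=\lambda_p$. Applying \eqref{val} to $u^t$ with $\xi=\xi_0$ and letting $t\downarrow0$ gives $\lambda_p\ge1-C\ep$.

For the reverse bound, note that $\max\{u_p,m\}\in\mathcal A_p$, so
\begin{equation}\label{loc}
\int_{\{u_p<m\}}|\nabla u_p|^p\le E_p(u_p)-E_p(h_p).
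\end{equation}
Testing \eqref{mult} with $\xi_0$ therefore gives $\lambda_p^p\le C(E_p(u_p)-E_p(h_p))$. We conclude that $\lambda_p\le1+C\ep$, using \eqref{EH} if \eqref{H} holds and \eqref{E} if it does not. \hfill$\square$

\section{Proof of Theorems \ref{T2} and \ref{T3}}

\noindent\textbf{Proof of Theorem \ref{T2}.} We keep the normalization $\lambda^\star=1$ in (a) and (b).

(a) Since $u_p\in\mathcal K$, a subsequence converges uniformly and weakly in every $W^{1,q}$ to some $u$. Locally uniform limits of $p$-harmonic functions, as $p\to\infty$, are $\infty$-harmonic \cite{BDM}. Thus $u=w_K$ with $K=\{u=0\}$. Theorem \ref{T1}(a) gives $u\ge v$, and $u=0$ on $\{v<0\}$. This proves the inclusions for $K$.

By \eqref{loc}, \eqref{E} and weak lower semicontinuity, $|\nabla u|\le1$ a.e.\ in $\{u<m\}$. If $z\in\partial K$, then $v(z)=0$. By Lemma \ref{LJ}(iii), $B_m(z)\subset\Omega$ and $\max_{\overline B_r(z)}v=r$ for $r<m$. The gradient bound gives $u(x)\le|x-z|$ in $B_m(z)$. Since $u\ge v$, we get $\max_{\overline B_r(z)}u=r$.

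(b) If $\lambda^\star$ is regular, then $K$ is determined, so the whole family converges. Lemma \ref{LJ}(iii) shows that $\Omega\cap\partial\Omega^\star=\{v=0\}$. The free boundary of $u_p$ lies in $\{|v|\le C\delta\}$, hence in any given neighborhood of $\{v=0\}$ for large $p$. Conversely, each small ball centered on $\{v=0\}$ contains points where $v>0$ and, by regularity, points where $v<0$. By Theorem \ref{T1}(a), it meets $\partial\{u_p>0\}$ for large $p$. Covering $\{v=0\}$ by finitely many such balls proves Hausdorff convergence.

(c) If $\lambda$ is not regular, then $v_\lambda$ has a local minimum with value $0$. So $\min_Bv_\lambda=0$ for some closed ball $B\subset\Omega$ with rational center and radius. By Lemma \ref{LJ}(ii), $\lambda^{-1}\min_Bv_\lambda$ is strictly decreasing in $\lambda$. Hence each ball accounts for at most one $\lambda$. \hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{T3}.} Normalize $\lambda=1$. Comparison with $h_p$ gives $E_p(u_p)\le E_p(h_p)+(p-1)|\Omega|$, which implies \eqref{E}. Minimality gives \eqref{D}. Lemmas \ref{LB}--\ref{LL}, inequality \eqref{loc} and the preceding proof make no other use of the volume constraint, so they apply unchanged. \hfill$\square$

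\section{Proof of Theorem \ref{T4}}

Both examples are planar, with $f\equiv1$. For $0\le a<b$, the least value of $\int_a^b|g'|^pr\,dr$ subject to $|g(b)-g(a)|=1$ is
\[
c_p(a,b)=\Big(\int_a^br^{-1/(p-1)}dr\Big)^{1-p}.
\]
If $a\to a_0$ and $p(b-a-1)\to s$, expanding the integrand gives
\begin{equation}\label{cp}
c_p(a,b)\to\exp\Big(-s+\int_{a_0}^{a_0+1}\log r\,dr\Big).
\end{equation}

Let $\Omega=\{1<|x|<5\}$ and $\alpha=12\pi$, so that $\Omega\setminus\Omega^\star=\{2\le|x|\le4\}$. By \eqref{cp}, $c_p(1,2)\to I_1=4/e$ and $c_p(4,5)\to I_2=5^5/(4^4e)$. Note that $I_2>2I_1$. Consider the radial competitor with zero set $\{2+s_p/p\le|x|\le4+s/p\}$, where $s_p\to2s$ is chosen to preserve the area. Its energy tends to $2\pi(I_1e^{-2s}+I_2e^s)$. Taking $s<0$ small, we find
\[
\limsup E_p(u_p)<2\pi(I_1+I_2).
\]
Suppose that $p\,|\{u_p>0\}\triangle\Omega^\star|\to0$ along a sequence, and fix $\eta>0$. Outside a set of directions of measure $o(1)$, each ray from the origin contains zeros of $u_p$ with radii in $[2,2+\eta/p]$ and in $[4-\eta/p,4]$. Integrating along rays gives $\liminf E_p(u_p)\ge2\pi e^{-\eta}(I_1+I_2)$. For small $\eta$ this is a contradiction.

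For the multipliers, take $\Omega=B_2$ and $\alpha=3\pi$, so that $\lambda^\star=1$. Schwarz symmetrization of $1-u_p$ shows that the radial $p$-harmonic function in $B_2\setminus\overline B_1$, extended by zero, is a minimizer. For it,
\[
\lambda_p=\Big(\int_1^2r^{-1/(p-1)}dr\Big)^{-1}=1+\frac{2\log2-1}p+o(1/p).\qquad\square
\]

\section{Proof of Theorem \ref{T5}}

We construct data for which $\{v\le0\}$ consists of a small lens and a set of zero area far from it. We show that $u_p$ vanishes near the second set for one dense family of data, and does not for another. Baire's theorem then produces a datum with both behaviors.

\medskip\noindent\emph{The data.} Let $r=1/100$, $P_\pm=(10,\pm r/2)$ and $\varrho(x)=\max_\pm|x-P_\pm|$. Define
\[
D=\{\varrho<1+r\},\quad Z=\{\varrho\le r\},\quad Q=(-\tfrac{11}{10},\tfrac{11}{10})\times(-1,1),\quad I=[-\tfrac1{10},\tfrac1{10}]\times\{0\}.
\]
Let $\Sigma$ consist of the six corners of $D$ and $Q$, together with the segment from $(\frac{11}{10},1)$ to the left corner of $D$. The corners of $D$ are at distance $\sqrt{(1+r)^2-r^2/4}-\sqrt3\,r/2>1$ from $Z$. It follows that $\dist(\Sigma,Z\cup I)>1$.

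Let $\Sigma_\eta$ be the $\eta$-neighborhood of $\Sigma$, and choose a smooth connected $\Omega$ with
\[
D\cup Q\subset\Omega\subset D\cup Q\cup\Sigma_\eta .
\]
For small $\eta$ we have $\dist(\Sigma_\eta,Z\cup I)>1$, $d\le1/4$ on $\partial Q$, and $\{d\ge1\}=Z\cup I$. To see the last property, note that by compactness any unit disc in $\Omega$ has its center close to $Z\cup I$. Such a disc misses $\Sigma_\eta$, and so lies in $D$ or in $Q$.

Put $\alpha=|\Omega|-|Z|$ and $g_0(t)=\min\{\sqrt{1+t^2}-1,\frac12(\frac14-|t|)^+\}$. Consider
\[
X=\{g:\mathbb R\to\mathbb R\ |\ 0\le g\le g_0,\ \Lip(g)\le\tfrac12\},
\]
which is complete in the uniform metric. For $g\in X$ let $F(x)=1+g(x_1)$ and $f=F|_{\partial\Omega}$. Note that $E_p(F)\to0$. By Lemma \ref{LJ}(i), $v_1\ge1-d$ and $Z\subset\{v_1\le0\}\subset Z\cup I$. Thus $\lambda^\star=1$, and \eqref{H} holds. By Theorem \ref{T1}, the zeros of $u_p$ lie within $o(1)$ of $Z\cup I$.

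Fix a function $\zeta$ with $0\le\zeta\le1$ and $\Lip(\zeta)<1$, equal to $1$ on $\Sigma_\eta$ and to $0$ near $Z$. In $D$, put $w_0=\min\{1,\max\{u_p,\zeta\}\}$. Then $w_0=1$ on $\partial D$, the functions $w_0$ and $u_p$ have the same zeros in $D$, and
\begin{equation}\label{dec}
\int_D|\nabla w_0|^p\le\int_D|\nabla u_p|^p+o(1).
\end{equation}

\medskip\noindent\emph{Claim 1. If $g=\min\{\tilde g+\tau,g_0\}$ with $\tilde g\in X$ and $\tau>0$, then $\min_{\overline Q}u_p\ge1/2$ for all large $p$ and all minimizers.}

Here $v>0$ on $I\setminus\{0\}$, and $f(y)=|y|$ on $Y=[-t_0,t_0]\times\{\pm1\}$ for some $t_0>0$. Hence $v(x)\ge\max_{y\in Y}(|y|-|x-y|)\ge c|x|$ near $0$. By Theorem \ref{T1}(a), the zeros of $u_p$ in $Q$ lie in $B_{C\delta}(0)$, where $\delta=p^{-1}\log p$.

Suppose that there is such a zero $z$. At least half of the points $y\in Y$ satisfy $y\cdot z\ge0$. For them, $\ell=|y-z|\le f(y)(1+|z|^2)$. In polar coordinates about $z$, the segment $[z,y]$ contributes at least
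\[
f(y)^pc_p(0,\ell)=f(y)^p\ell^{2-p}c_p(0,1)
\]
to the energy. This is bounded below, by \eqref{cp} and because $p|z|^2\to0$. The directions of these segments have measure bounded below. Therefore $\int_Q|\nabla u_p|^p\ge c_1>0$.

Let $w=w_0$ in $D$ and $w=F$ elsewhere. By \eqref{dec}, $E_p(w)\le E_p(u_p)-c_1+o(1)$. Also $|\{w>0\}|\le\alpha+s$ with $s=C\delta^2$. Take $\xi_0$ as in Step 5 of Section 2, supported in $D$. Then $w\circ(\mathrm{id}+4s\xi_0)^{-1}$ is admissible. Its energy is at most $(1+Cs)^pE_p(w)=E_p(w)+o(1)$, by \eqref{EH} and because $ps\to0$. This contradicts minimality.

So $u_p$ is positive and $p$-harmonic in $Q$. Since $u_p\ge1-d-C\delta\ge1/2$ on $\partial Q$, the claim follows.

\medskip\noindent\emph{Claim 2. If $g=(\tilde g-\tau)^+$ with $\tilde g\in X$ and $0<\tau\le1/10$, then $\min_{\overline Q}u_p=0$ for all large $p$ and all minimizers.}

Suppose not, so that $|\{w_0=0\}|\ge|Z|$. Put $a=\min\{\tau,r\}/4$. We will move an area $4a/p$ of the zero set from $D$ to $Q$.

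In $D$, let $b=\gamma\int_{r-1/p}^{\varrho}t^{-1/(p-1)}dt$, with $\gamma$ chosen so that $b=1$ on $\partial D$. Locally, $b$ is a smooth $p$-harmonic function or the maximum of two such functions, so $\Delta_pb\ge0$. By \eqref{cp}, $\gamma^{p-1}=c_p(r-1/p,1+r)\ge e^{-2}-o(1)$. Hence $|\nabla b|^{p-1}=\gamma^{p-1}/\varrho\ge6$ a.e.\ on $\{\varrho<2r\}$, a set that contains the zeros of $w_0$. The perimeter of $Z$ is $4\pi r/3$, so
\[
|\{w_0=0<b\}|\ge|Z|-|\{\varrho\le r-1/p\}|>4a/p .
\]
Choose $t>0$ with $|\{w_0=0\}\cap\{b>t\}|=4a/p$. By Lemma \ref{LE}(i) and \eqref{dec}, the function $w_D=\max\{w_0,b-t\}$ satisfies
\[
\int_D|\nabla w_D|^p\le E_p(u_p)-24a+o(1).
\]

In $Q$, define
\[
\varphi=\frac{((|x_1|-a)^+)^2}{16},\qquad W_1=\varphi+(1-\varphi)\frac{(|x_2|-1/p)^+}{1-1/p},\qquad W_2=\Big(1-\frac\tau4\Big)\Big(|x|-\frac\tau2\Big),
\]
and $w_Q=\min\{F,\max\{W_1,W_2\}\}$. On $\partial Q$ we have $W_2\ge|x|-\tau$. On the horizontal sides, $W_1=1$ and $F\le\max\{1,|x|-\tau\}$. On the vertical sides, $F=1\le|x|-\tau$. Thus $w_Q=F$ on $\partial Q$. Moreover $w_Q=0$ on $[-a,a]\times[-1/p,1/p]$, which has area $4a/p$.

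Since $|\nabla\varphi|^2=\varphi/4$, we have
\[
|\nabla W_1|^2\le(1-1/p)^{-2}\big((1-\varphi)^2+\varphi/4\big).
\]
The last factor is less than $1$ where $|x_1|>a$. The functions $F$ and $W_2$ have Lipschitz constants less than $1$. By dominated convergence, $\int_Q|\nabla w_Q|^p\le4ea+o(1)$.

The function equal to $w_D$ in $D$, to $w_Q$ in $Q$ and to $F$ elsewhere is admissible. Its energy is at most $E_p(u_p)-(24-4e)a+o(1)$. This contradiction proves the claim.

\medskip\noindent\emph{Conclusion.} Fix $p>2$, let $g_j\to g$ in $X$, and put $\eta_j=\|g_j-g\|_\infty$. Minimizers $u_j$ for $g_j$ converge uniformly, along a subsequence, to a minimizer for $g$. To see this, note that $\phi_j=(g_j-g)(x_1)(1-d/\eta_j)^+$ tends to $0$ in $W^{1,p}(\Omega)$. If $w$ is a minimizer for $g$, then $w+\phi_j$ is admissible for $g_j$ when $j$ is large. So $\limsup E_p(u_j)\le E_p(w)$, and lower semicontinuity applies.

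For $k\ge3$, let $X_k$ be the set of $g\in X$ such that, for every integer $p\ge k$, some minimizer satisfies $\min_{\overline Q}u_p\le1/3$. Define $X_k'$ in the same way, with the condition $\min_{\overline Q}u_p\ge1/4$. We have just shown that these sets are closed. The data in Claim 1 are dense in $X$ and avoid $X_k$. The data in Claim 2 are dense and avoid $X_k'$.

By Baire's theorem, some $g\in X$ lies in none of these sets. For this $g$, there are infinitely many $p$ for which every minimizer has $\min_{\overline Q}u_p>1/3$. There are also infinitely many $p$ for which every minimizer has $\min_{\overline Q}u_p<1/4$. Hence no family of minimizers converges uniformly. \hfill$\square$

\end{document}
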